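\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\bP}{\mathbf P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sfh}{\mathsf h}
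\newcommand{\muf}{\widehat\mu_n^{\,\sfh}}
\newcommand{\muinf}{\mu^\mp_{\Z^3}}

\begin{document}

\title[Entropic repulsion of 3D Ising interfaces via reflection and FKG]
{Entropic repulsion of 3D Ising interfaces\\ via reflection and the FKG inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the interface of the low temperature 3D Ising model in a cylinder of side $n$ with Dobrushin's boundary conditions, conditioned to lie above height $-\sfh$. Gheissari and Lubetzky found an explicit $h_n^*$, of order $\log n$, such that most of the interface rises above height $0$ when $\sfh<h_n^*-1$, and most of it stays at height $0$ when $\sfh\ge h_n^*$. Their proof builds on cluster expansion, on Dobrushin's theory of walls and ceilings, and on three earlier papers on the large deviations of the interface.

We give a short proof of this theorem which uses none of these. Its only inputs are the FKG inequality and Peierls counting. Rigidity comes from a version of van Beijeren's reflection argument. Repulsion comes from attaching random spikes to the interface, at a cost that the FKG inequality bounds with the exact exponential rate.
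\end{abstract}

\maketitle

\section{Introduction}

Let $\Box_n=[-\lfloor n/2\rfloor,\lceil n/2\rceil]^2$, and let $\Lambda_n$ be the set of unit cells of $\Z^3$ in the cylinder $\Box_n\times\R$. We write $\mu_n=\mu_n^\mp$ for the Ising measure on $\pm1$ spins at the cells of $\Lambda_n$, in which every pair of adjacent disagreeing cells carries a factor $e^{-\beta}$, under Dobrushin's boundary conditions: cells outside $\Lambda_n$ are minus above height $0$ and plus below it. Its weak limit as $n\to\infty$ is denoted $\muinf$.

Call two faces, or two cells, \emph{$*$-adjacent} if they have a common vertex. Among the faces that separate opposite spins, take the $*$-connected component containing the faces at height $0$ outside the cylinder. Its part in $\Box_n\times\R$ is the \emph{interface} $\cI$. For large $\beta$, Dobrushin~\cite{Dob} proved that most of $\cI$ lies at height $0$. We are concerned with the effect of a floor at height $-\sfh$, for an integer $\sfh\ge0$:
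\[
F_\sfh=\{\cI\subset\Box_n\times[-\sfh,\infty)\}\,,\qquad \muf=\mu_n(\,\cdot\mid F_\sfh)\,.
\]
The floor forbids long downward spikes, and the interface may rise to make room for them. Whether it does so is decided by the quantities
\begin{equation}\label{eq:alpha}
\alpha_h=-\log\muinf\Big(\text{a $*$-path of plus cells in $\R^2\times[0,\infty)$ joins $(\tfrac12,\tfrac12,\tfrac12)$ to height $h-\tfrac12$}\Big)\,,
\end{equation}
through the critical height
\begin{equation}\label{eq:hstar}
h_n^*=\inf\{h\ge1:\ \alpha_h>\log n-2\beta\}\,.
\end{equation}
The purpose of this paper is to give a short and self-contained proof of the following theorem of Gheissari and Lubetzky~\cite[Theorem~1.1]{GL}. Here $|\cdot|$ counts faces.

\begin{theorem}\label{thm:main}
There exists $\beta_0$ such that the following holds for all $\beta>\beta_0$ and $n\ge1$, with $\epsilon_\beta=e^{-\beta}$. With probability at least $1-\exp(-\epsilon_\beta n)$, the interface $\cI\sim\muf$ satisfies
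\begin{align}
\big|\cI\cap\big(\Box_n\times(-\infty,h_n^*-\sfh-1)\big)\big|&<\epsilon_\beta n^2&&\text{if }0\le\sfh<h_n^*-1\,,\label{eq:sub}\\
\big|\cI\cap(\Box_n\times\{0\})\big|&>(1-\epsilon_\beta)n^2&&\text{if }\sfh\ge h_n^*\,.\label{eq:super}
\end{align}
In particular, in the first case fewer than $\epsilon_\beta n^2$ faces of $\cI$ are at height $0$.
\end{theorem}

\begin{remark}
In~\cite{GL} the theorem is stated with $\epsilon_\beta=1/(c_0e^\beta)$ for some $c_0>0$; the above is that statement with $c_0=1$. Our proof bounds the probability that~\eqref{eq:sub} fails by $e^{-\beta n}$.
\end{remark}

\subsection{Related work}
Entropic repulsion was first understood for height functions. Bricmont, El Mellouki and Fr\"ohlich~\cite{BEF} showed that the low temperature solid-on-solid (SOS) surface above a floor rises to a height of order $\log n$, and Caputo, Lubetzky, Martinelli, Sly and Toninelli~\cite{CLMST} found this height up to an additive constant. The basic argument is to lift the surface and then attach downward spikes to it. The proof of~\eqref{eq:sub} below follows this scheme.

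For the Ising interface, a long spike has a random shape and interacts with the bubbles around it. Gheissari and Lubetzky carry out the SOS argument with straight spikes in~\cite[\S5]{GL}, where it reaches height $(1-o_\beta(1))h_n^*$. They note that random spikes do no better if their weights are compared by cluster expansion, since the error is exponential in the length of the spike. Their proof of Theorem~\ref{thm:main} takes another route, through the law of the extreme height inside a ceiling given the surrounding walls. This law was obtained in~\cite{GLdmp}, using the analysis of pillars in~\cite{GLmax,GLtight} and the framework of~\cite{Dob}. We know of no other proof of the theorem. Later, Chen, Gheissari and Lubetzky~\cite{CGL} treated Ising and Potts interfaces above a floor formed by boundary conditions, with a lower bound on the height that matches their upper bound up to a factor $1-o_\beta(1)$. They also identified the pillar rate with a connectivity rate in a pure phase.

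The pillar estimates we need (Proposition~\ref{prop:pillars}) are thus close to known results of~\cite{GLmax,GLtight,CGL}; we prove them from scratch, by a different method. Splitting a pillar at a cut-point into a base and a spine is taken from~\cite{GLmax}, and is in the spirit of Ornstein--Zernike theory~\cite{CIV}. Reflecting through a layer of spins is van Beijeren's idea~\cite{vB}; he used it to compare the magnetization in that layer with the planar one. Conditioning on the set where two copies agree is a form of the duplicate variables method~\cite{Leb}, and a related folding of the Dobrushin state appears in recent work of Jiang and Lang~\cite{JL}. The count in Lemma~\ref{lem:walk} is of the kind used for greedy lattice animals~\cite{CGGK}.

\subsection{Proof ideas}
We work with the $*$-cluster $M$ of minus cells attached to the upper boundary. The event $F_\sfh$ says that $M$ has no cell below the floor, so it is increasing.

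\subsubsection{Estimates without a floor}
Fold the configuration along the layer just below height $0$. Given the set where it agrees with its mirror image, what remains is a ferromagnet with plus boundary conditions. This yields a Peierls bound for contours in that layer, valid jointly with any decreasing event below it (Proposition~\ref{prop:reflection}), and it is our only source of rigidity. Together with an ordinary Peierls argument, it shows that a long downward pillar is typically \emph{slender}: it has at most $5i$ vertical faces in its first $i$ layers, for every $i$.

\subsubsection{Idea of proof of~\eqref{eq:sub}}
To attach a spike $P$ to $M$, we ask that the cells along $\partial P$ be plus, and then flip $P$. The first requirement is an increasing event, and given $M$ the other cells have plus boundary conditions. So, by FKG, attaching many spikes costs no more than the product of their weights \emph{in the plus phase}, whatever $M$ looks like. There is no error term, and the weights of the slender spikes of depth $h$ add up to at least $\frac12e^{-\alpha_h}$.

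It remains to find room for the spikes. We hang them from a layer chosen so that the slices of $M$ beneath it decay geometrically in size. The slices of a slender spike grow only quadratically, so most positions are free. If~\eqref{eq:sub} fails, attaching $O(n)$ spikes that just cross the floor gains more than the $e^{O(\beta n)}$ that it costs to lift the interface by one.

\subsubsection{Idea of proof of~\eqref{eq:super}}
For $\sfh\ge h_n^*$, the FKG inequality gives $\mu_n(F_\sfh)\ge\exp(-Ce^{-2\beta}n)$. The planar Peierls bound shows that~\eqref{eq:super} fails under $\mu_n$ with a much smaller probability, and we divide.

\subsection{Outline of paper}
Section~\ref{sec:prelim} fixes notation and defines pillars. The reflection inequality is proved in Section~\ref{sec:reflection}, and the estimates on pillars in Section~\ref{sec:nofloor}. Sections~\ref{sec:below} and~\ref{sec:flat} prove~\eqref{eq:sub} and~\eqref{eq:super}, respectively.

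\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We identify cells with their midpoints, and call a cell \emph{outside} if it is not in $\Lambda_n$. Two cells are \emph{adjacent} if they share a face. A cell \emph{touches} a set of faces if it shares a vertex with one of them. For a set of cells $X$, let $\partial X$ be the set of faces between $X$ and its complement, and write $\sigma_X=+$ if all of $X$ is plus. Distances are in $\ell^\infty$. The letter $C$ denotes absolute constants, which may change from line to line, and $\beta$ is always larger than a suitable absolute constant.

Layers are numbered \emph{downward}: $L_j$ is the set of cells at height $\frac12-j$, and $\bbH_j=\bigcup_{i\ge j}L_i$. Thus $\bbH_1$ is the lower half-space and $L_1$ is its top layer, which contains $o=(\frac12,\frac12,-\frac12)$. For $x\in L_1$ and $h\ge1$, let
\[
\cA_h(x)=\{\text{a $*$-path of minus cells in $\bbH_1$ joins $x$ to $L_h$}\}\,.
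\]
The measures $\mu_n$ and $\muinf$ are invariant under the reflection through height $0$ followed by a global spin flip; we refer to this as \emph{symmetry}. In particular,
\[
p_h:=e^{-\alpha_h}=\muinf(\cA_h(o))\le\liminf_{n\to\infty}\mu_n(\cA_h(o))\,,
\]
the inequality holding as $\cA_h(o)$ is a union of local events. Set $p_h=1$ for $h\le0$.

\subsection{The Ising model}
Let $\mu_n^+$ be the Ising measure on $\Lambda_n$ with plus boundary conditions, and let $\mu^+$ be its limit, the translation invariant plus state on $\Z^3$. We use only the following standard facts (see, e.g.,~\cite[Chapter~3]{FV}).

\begin{enumerate}[(i)]
\item \emph{FKG and monotonicity.} In a ferromagnetic Ising model, increasing events are positively correlated, and they become more likely when the boundary conditions are raised. This remains so after fixing some of the spins. Consequently, under plus boundary conditions in any domain each spin is plus with probability at least $\frac12$, and in a domain of $\Z^3$ the measure dominates $\mu^+$.
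\item \emph{The cylinder is one-dimensional.} Given the outside spins, the Ising measure on $\Lambda_n$ is the limit of the measures on truncated cylinders, whatever the conditions at their two ends. Almost surely, it has all-plus layers at arbitrarily large depths.
\item \emph{Peierls counting.} At most $C^s$ $*$-connected sets of $s$ faces contain a given face, and $\mu^+(\sigma_o=-1)\le Ce^{-6\beta}$. In the plane, at most $C^\ell$ simple lattice circuits of length $\ell$ surround a given point, and a set of perimeter $\ell$ has area at most $\ell^2/16$.
\end{enumerate}

\subsection{The interface and the minus cluster}
One topological fact serves for both interfaces and pillars.

\begin{lemma}\label{lem:top}
Let $X$ be a set of cells and let $\gamma$ be a $*$-connected component of $\partial X$. There is a set $Y$ with $\partial Y=\gamma$ that coincides with $X$ on the cells touching $\gamma$. A $*$-path contained in $X$, or in $X^c$, cannot join $Y$ to $Y^c$. The cells of $X$ that have a face in $\gamma$ form a $*$-connected set.
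\end{lemma}

\begin{proof}
Each lattice edge lies in an even number of faces of $\partial X$, hence also of $\gamma$, so $\gamma=\partial Y$ for some $Y$. At a vertex of $\gamma$ the sets $\partial X$ and $\partial Y$ have the same faces, so $\mathbf 1_X-\mathbf 1_Y$ is constant mod $2$ on the eight cells around it. As $\gamma$ is $*$-connected, it is constant on all cells touching $\gamma$, and it vanishes there after complementing $Y$ if needed. If a cell of $Y$ is $*$-adjacent to a cell of $Y^c$, then both touch $\gamma$, so exactly one of them is in $X$. Finally, if two faces of $\gamma$ share a vertex then so do their cells in $X$.
\end{proof}

Let $M=M(\sigma)$ be the $*$-connected component of minus cells that contains the outside minus cells.

\begin{corollary}\label{cor:M}
Every face of $\cI$ is a face of a cell of $M$, and $F_\sfh=\{M\cap\bbH_{\sfh+1}=\emptyset\}$; in particular $F_\sfh$ is increasing. If $x\in L_1\cap\Lambda_n$ is joined to the outside by a path of plus cells and $x+e_3\in M$, then the top face of $x$ is in $\cI$.
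\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:top} to the set of minus cells and to the component $\gamma$ defining $\cI$. The minus cells with a face in $\gamma$ are $*$-connected and include outside cells, so they are in $M$. Hence $M\cap\bbH_{\sfh+1}=\emptyset$ implies $F_\sfh$. Moreover $M\subset Y$, while plus cells joined to the outside by plus paths are in $Y^c$; this gives the last assertion. On $F_\sfh$, no face of $\gamma$ separates two cells of $\bbH_{\sfh+1}$, so $\bbH_{\sfh+1}\subset Y^c\subset M^c$.
\end{proof}

\subsection{Pillars and their weights}

\begin{definition}
A \emph{shape} is a finite set $K\subset\bbH_1$ that meets $L_1$ and has $*$-connected boundary $\partial K$. Write $K_i=K\cap L_i$, and let $v_i(K)$ be the number of vertical faces of $\partial K$ in layer $i$. The \emph{depth} of $K$ is the largest $i$ with $K_i\ne\emptyset$. Let $N(K)$ be the set of cells of $\bbH_1$ that touch $\partial K$, and define
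\begin{gather*}
\cE(K)=\{\sigma=-1\text{ on }N(K)\cap K,\ \ \sigma=+1\text{ on }N(K)\setminus K\}\,,\qquad \fm(K)=|\partial K|-2|K_1|\,,\\
w_n(K)=e^{-\beta\fm(K)}\mu_n^+(\sigma_{N(K)}=+)\,,\qquad w(K)=e^{-\beta\fm(K)}\mu^+(\sigma_{N(K)}=+)\,.
\end{gather*}
A shape is a \emph{spike} if $K_1$ is a single cell, its \emph{root}. It is \emph{slender} if $\sum_{i\le k}v_i(K)\le5k$ for all $k\ge1$.
\end{definition}

Two or more cells in a layer have perimeter at least $6$, so slender shapes are spikes. Each column through $K_1$ contains at least two horizontal faces of $\partial K$, so $\fm(K)\ge\sum_iv_i(K)$.

\begin{lemma}\label{lem:pillar}
Let $x\in L_1$, and let $X$ be the $*$-cluster of minus cells of $\bbH_1$ containing $x$. If $K\ni x$ is a shape and $\cE(K)$ holds, then $N(K)\cap K\subset X\subset K$; thus $X$ and $K$ have the same top layer and the same depth. The events $\cE(K)$, $K\ni x$, are pairwise disjoint. Under $\mu_n$, if $\sigma_x=-1$ then a.s.\ one of them holds, with $K\subset\Lambda_n$, and
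\begin{equation}\label{eq:flip}
\mu_n(\cE(K))\le w_n(K)\,.
\end{equation}
\end{lemma}

We call this $K$ the \emph{pillar} of $x$.

\begin{proof}
By Lemma~\ref{lem:top}, $N(K)\cap K$ is $*$-connected, and it contains the top and bottom layers of $K$. A $*$-path in $\bbH_1$ can leave $K$ only through $N(K)\setminus K$. This gives the inclusions. They show that $\partial K$ is the component of $\partial X$ through the top face of $x$, so $K$ is unique.

Conversely, if $\sigma_x=-1$ then $X$ is a.s.\ finite, and we apply Lemma~\ref{lem:top} to that component. The resulting set $Y$ contains $x$ but not $x+e_3$, and $\partial Y$ is finite and lies in $\{x_3\le0\}$, so $Y$ is a shape. Cells of $N(Y)\cap Y$ are in $X$. Cells of $N(Y)\setminus Y$ are not in $X$ but are $*$-adjacent to it, so they are plus. Thus $\cE(Y)$ holds, and $Y\subset\Lambda_n$ since $\partial Y\subset\partial X$.

For~\eqref{eq:flip}, flip all spins of $K$. This removes the disagreements at the $|\partial K|-|K_1|$ faces of $\partial K$ that are not at height $0$, creates at most $|K_1|$ new ones, and maps $\cE(K)$ into the increasing event $\{\sigma_{N(K)}=+\}$. Finally, $\mu_n^+$ dominates $\mu_n$.
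\end{proof}

\section{A reflection inequality and Peierls bounds in one layer}\label{sec:reflection}

For a set $\Gamma$ of vertical faces in the layer $L_1$, let $\cU(\Gamma)$ be the event that each of them separates opposite spins. Call an event $E$ \emph{admissible} if it is a union of local decreasing events that depend only on $\bbH_2$; the sure event is one. Let $E^\uparrow=\{\sigma:\sigma(\cdot+e_3)\in E\}$ be $E$ moved up by one layer, and put $q=4e^{-\beta}$.

\begin{proposition}\label{prop:reflection}
For all $n$, all $\Gamma$ and all admissible $E$,
\[
\mu_n(\cU(\Gamma)\cap E)\le q^{|\Gamma|}\,\mu_n(E^\uparrow)\,.
\]
\end{proposition}

\begin{proof}
Let $\theta$ be the reflection that maps $L_j$ to $L_{2-j}$, and let $\tilde\sigma_z=-\sigma_{\theta z}$. By symmetry, $\mu_n(E^\uparrow)=\mu_n(\tilde\sigma\in E)$. It therefore suffices to bound the probability of $\cU(\Gamma)\cap E$ by $q^{|\Gamma|}$ times that of $\{\tilde\sigma\in E\}$, for local $E$, in a cylinder truncated symmetrically about $L_1$. Every boundary cell not in $L_1$ then has the spin opposite to that of its mirror image.

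Condition on the set $S=\{z\in\Lambda_n\cap\bbH_1:\sigma_z=\sigma_{\theta z}\}$, which contains $\Lambda_n\cap L_1$, and on the spins of $\bbH_1\setminus S$. The configuration is now a function of $\sigma_S$, which is unconstrained. Pair each bond $zz'$ of $\bbH_1$ that does not lie within $L_1$ with its mirror image. If $z,z'\in S$, the pair has energy $2\cdot\mathbf 1\{\sigma_z\ne\sigma_{z'}\}$. If exactly one of $z,z'$ is in $S$, it has energy $1$ whatever the spins. If neither is in $S$, its energy is fixed by the conditioning. So $\sigma_S$ is a ferromagnetic Ising model on $S$, in which the bonds of $L_1$ have their original strength, and whose only boundary spins are the outside cells of $L_1$, all plus.

On $\bbH_1$ we have $\tilde\sigma=-\sigma$ on $S$ and $\tilde\sigma=\sigma$ off $S$. Hence there is a decreasing set $D$ such that $E=\{\sigma_S\in D\}$ and $\{\tilde\sigma\in E\}=\{\sigma_S\in-D\}$. Let $Z(\cdot)$ be the unnormalized weight in this ferromagnet, and let $Z'(\cdot)$ be the weight with the bonds across $\Gamma$ deleted. Let $V\subset S$ be the set of endpoints in $S$ of these bonds, so that $|V|\le2|\Gamma|$. Then
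\[
Z(\cU(\Gamma)\cap D)\le e^{-\beta|\Gamma|}Z'(D)\le e^{-\beta|\Gamma|}Z'(-D)\le q^{|\Gamma|}Z'(-D,\ \sigma_V=+)\le q^{|\Gamma|}Z(-D)\,.
\]
The second inequality holds because plus boundary conditions dominate minus ones. The third is FKG, as $-D$ is increasing and each spin is plus with probability at least $\frac12$. The last holds because the two weights agree when $\sigma_V=+$. Normalize and average over the conditioning.
\end{proof}

Call a cell of $L_1$ \emph{enclosed} if no path of adjacent plus cells within $L_1$ joins it to the outside. All minus cells of $L_1$ are enclosed. The \emph{droplets} of $\sigma$ are the connected components of the enclosed cells. The complement of a droplet $R$ in $L_1$ is connected, so its side faces form a simple circuit, whose length we denote by $\ell(R)\ge4$. These faces separate opposite spins, and different droplets have none in common. Thus, for distinct sets $R_1,\dots,R_k$ and admissible $E$,
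\begin{equation}\label{eq:droplets}
\mu_n\big(\{R_1,\dots,R_k\text{ are droplets}\}\cap E\big)\le q^{\sum_i\ell(R_i)}\,\mu_n(E^\uparrow)\,.
\end{equation}
In particular $\mu_n(\sigma_o=-1)\le\sum_{\ell\ge4}(Cq)^\ell\le\frac12$, so that by symmetry
\begin{equation}\label{eq:half}
\muinf(\sigma_{o+e_3}=-1)\ge\tfrac12\,.
\end{equation}
We will also need to know that a short walk is unlikely to find many minus cells in $L_1$.

\begin{lemma}\label{lem:walk}
For $x\in L_1$ and $s\ge1$, let $\cD_s(x)$ be the event that some $*$-walk from $x$ with at most $2s$ steps visits at least $s/4$ distinct minus cells of $L_1$. For every admissible $E$,
\[
\mu_n(\cD_s(x)\cap E)\le e^{-\beta s^{1/4}/4}\,\mu_n(E^\uparrow)\,.
\]
\end{lemma}

\begin{proof}
Since $|R|\le\ell(R)^2/16$ and $\sum_{\ell\ge4}s/(16\ell^2)<s/4$, there is some $\ell\ge4$ for which the walk visits at least $k=k(\ell):=\lceil s/\ell^4\rceil$ droplets of perimeter $\ell$. Pick a visited cell in each of $k$ such droplets, and list these cells as $z_1,\dots,z_k$ in the order of the visits. With $z_0=x$ we have $\sum_i\|z_i-z_{i-1}\|_\infty\le2s\le2\ell^4k$. The number of such sequences is at most
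\[
e^{2k}\Big(\sum_{u\in\Z^2}e^{-\|u\|_\infty/\ell^4}\Big)^k\le(C\ell^8)^k\,,
\]
and each $z_i$ lies in at most $C^\ell$ possible droplets of perimeter $\ell$. By~\eqref{eq:droplets}, the probability in question is at most $\sum_{\ell\ge4}e^{-\beta\ell k(\ell)/2}\mu_n(E^\uparrow)$. To conclude, note that $\ell k(\ell)\ge\max(\ell,s\ell^{-3})\ge\frac12(\ell+s^{1/4})$.
\end{proof}

\section{Estimates for the Ising measure without a floor}\label{sec:nofloor}

The main goal of this section is the following proposition. Let $\cP_h$ be the finite set of slender spikes with root $o$ and depth exactly $h$.

\begin{proposition}\label{prop:pillars}
There exist $\beta_0,C>0$ such that for all $\beta>\beta_0$ and $h\ge1$,
\begin{align}
\mu_n(\cA_h(x))&\le Cp_h\qquad\text{for all $n$ and all $x\in L_1$}\,,\label{eq:uniform}\\
p_h&\le Ce^{-4\beta}p_{h-1}\le e^{-3\beta}p_{h-1}\,,\label{eq:ratio}\\
\sum_{P\in\cP_h}w(P)&\ge\tfrac12p_h\,.\label{eq:mass}
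\end{align}
\end{proposition}

\subsection{Two lower bounds on \texorpdfstring{$p_h$}{p(h)}}
A cell with a minus neighbor is minus with probability at least $1/(2e^{4\beta})$ given all other spins. The event $\cA_h(o)$ depends only on layers $1,\dots,h$, so extending a path by one cell gives $p_{h+1}\ge p_h/(2e^{4\beta})$ for $h\ge1$. Likewise $p_1\ge1/(4e^{4\beta})$, by~\eqref{eq:half}. Hence
\begin{equation}\label{eq:extend}
p_{h-k}\le(4e^{4\beta})^k\,p_h\qquad(h\ge1,\ k\ge0)\,.
\end{equation}

\begin{lemma}\label{lem:spikes}
For all $n$, all $y\in L_1\cap\Lambda_n$ and all $h\in\Z$, the sum of $w_n(P)$ over the spikes $P\subset\Lambda_n$ with root $y$ and depth at least $h$ is at most $Cp_h$.
\end{lemma}

\begin{proof}
We may assume $h\ge1$. Let $u=y+e_3$. By FKG, $\mu_n^+(\sigma_{N(P)\cup\{u\}}=+)\ge\frac12\mu_n^+(\sigma_{N(P)}=+)$. Flipping $P\cup\{u\}$ raises the energy by at most $|\partial P|+4=\fm(P)+6$, so
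\[
\tfrac12e^{-6\beta}w_n(P)\le\mu_n^+(\cE(P),\ \sigma_u=-1)\,.
\]
These events are disjoint and imply the decreasing event $\cA_h(y)\cap\{\sigma_u=-1\}$, whose probability can only grow when $\mu_n^+$ is replaced by $\mu^+$. By translation invariance we may then take $y=o$. The Peierls bound, monotonicity and~\eqref{eq:half} give
\[
\mu^+(\sigma_u=-1)\,\mu^+(\cA_h(o)\mid\sigma_u=-1)\le Ce^{-6\beta}\,\muinf(\cA_h(o)\mid\sigma_u=-1)\le2Ce^{-6\beta}p_h\,.\qedhere
\]
\end{proof}

\subsection{Long pillars are slender}
Let $a_h=\sup_{n,x}\mu_n(\cA_h(x))$ for $h\ge1$, and $a_0=1$.

\begin{lemma}\label{lem:slender}
For all $n$, all $x\in L_1\cap\Lambda_n$ and all $h\ge1$,
\[
\mu_n\big(\cA_h(x),\ \text{the pillar of $x$ is not slender}\big)\le\tfrac18p_h+e^{-5\beta}a_{h-1}\,.
\]
\end{lemma}

\begin{proof}
Let $K\ni x$ be a shape of depth at least $h$ that is not slender, and let $d$ be the first maximizer of $d\mapsto\sum_{i<d}(v_i(K)-5)$. Then $d\ge2$, $\sum_{i<d}v_i(K)\ge5(d-1)$ and $v_d(K)\le5$. So $K_d$ is empty or a single cell. Define the \emph{base} $Q=K\setminus\bbH_{d+1}$ and the \emph{spine} $P=K\cap\bbH_d$.

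If $K_d=\emptyset$, then $Q=K$ and $d-1\ge h$. Suppose $K_d=\{y\}$. The faces of $\partial K$ above layer $d$ can connect to those below it only through the four sides of $y$. Hence $Q$ is a shape, $P'=P+(d-1)e_3$ is a spike of depth at least $h-d+1$, and $|\partial K|=|\partial Q|+|\partial P|-6$. Also $N(P')-(d-1)e_3\subset N(K)$, so the vertical translation invariance of $\mu_n^+$ gives
\begin{equation}\label{eq:split}
w_n(K)\le e^{-\beta(\fm(Q)-4)}\,w_n(P')\,.
\end{equation}
Let $s=|\partial Q|$ and $s_0=24^4$. Call $Q$ \emph{wide} if $s>s_0$ and $|Q_1|>s/4$, and \emph{narrow} otherwise.

\smallskip\noindent\emph{Narrow bases.} Fix a narrow $Q$ and write $m=\fm(Q)$. We sum~\eqref{eq:flip} over the shapes $K$ with base $Q$. For those with $K_d=\{y\}$, the base determines $d$ and $y$, and $m-4\ge5(d-1)\geq 5$. By~\eqref{eq:split}, Lemma~\ref{lem:spikes} and~\eqref{eq:extend}, they contribute at most
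\[
Ce^{-\beta(m-4)}p_{h-d+1}\le Ce^{-\beta(m-4)}(4e^{4\beta})^{d-1}p_h\le C4^me^{-\beta m/10}p_h\,.
\]
If $K_d=\emptyset$, then $m\ge5(d-1)$ and $p_{h-d+1}=1$, so $w_n(K)\le e^{-\beta m}p_{h-d+1}$ obeys the same bound. A narrow base has $s\le s_0$ or $m\ge s/2$, so $s\le s_0m$. As $\partial Q$ is $*$-connected and contains the top face of $x$, there are at most $C^m$ narrow bases with a given $m$. Their total contribution is at most $\sum_{m\ge1}C^me^{-\beta m/10}p_h\le\frac18p_h$.

\smallskip\noindent\emph{Wide bases.} Suppose that the pillar of $x$ has a wide base with $|\partial Q|=s$. The cells of $Q$ with a face in $\partial Q$ form a $*$-connected set of at most $s$ cells. This set contains $Q_1=K_1$, all of which is minus. A walk around a spanning tree of it shows that $\cD_s(x)$ holds.

If $h\ge2$, take a path realizing $\cA_h(x)$. Its last cell in $L_1$ belongs to $K_1$, so is within distance $s$ of $x$. Hence the following admissible event $E_s$ holds: some cell of $L_2$ within distance $s+1$ of $x$ is joined to $L_h$ by a minus $*$-path in $\bbH_2$. If $h=1$, let $E_s$ be the sure event. In both cases $\mu_n(E_s^\uparrow)\le(2s+3)^2a_{h-1}$. By Lemma~\ref{lem:walk}, wide bases contribute at most
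\[
\sum_{s>s_0}(2s+3)^2e^{-\beta s^{1/4}/4}\,a_{h-1}\le e^{-5\beta}a_{h-1}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pillars}]
Slender pillars are spikes, so Lemmas~\ref{lem:pillar}, \ref{lem:spikes} and~\ref{lem:slender} give $a_h\le C_0p_h+e^{-5\beta}a_{h-1}$ for an absolute constant $C_0\ge1$. Since $p_{h-1}\le4e^{4\beta}p_h$, induction from $a_0=p_0=1$ yields $a_h\le2C_0p_h$, which is~\eqref{eq:uniform}. Substituting this in Lemma~\ref{lem:slender},
\begin{equation}\label{eq:reduce}
\mu_n(\cA_h(o))\le\mu_n\big(\cA_h(o),\ \text{the pillar of $o$ is slender}\big)+\tfrac14p_h\,.
\end{equation}

On the event on the right, the four sides of $o$ separate opposite spins. If $h\ge2$, then in addition one of the nine cells of $L_2$ that are $*$-adjacent to $o$ is joined to $L_h$ by a minus $*$-path in $\bbH_2$. By Proposition~\ref{prop:reflection} this has probability at most $9q^4a_{h-1}\le Ce^{-4\beta}p_{h-1}$. Letting $n\to\infty$ in~\eqref{eq:reduce} gives~\eqref{eq:ratio}.

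By~\eqref{eq:flip}, the same event has probability at most $\sum_{P\in\cP_h}w_n(P)+a_{h+1}$, and $a_{h+1}\le\frac14p_h$ by~\eqref{eq:uniform} and~\eqref{eq:ratio}. As $\cP_h$ is finite and $w_n(P)\to w(P)$, letting $n\to\infty$ in~\eqref{eq:reduce} gives~\eqref{eq:mass}.
\end{proof}

\subsection{Lifting the interface by one}

\begin{lemma}\label{lem:lift}
For all $n$ and all $\sfh\ge0$, we have $\mu_n(F_{\sfh+1})\le e^{100\beta n}\mu_n(F_\sfh)$.
\end{lemma}

\begin{proof}
Let $J$ consist of the at most $12n$ cells of $\Lambda_n\cap(L_0\cup L_1\cup L_2)$ that are $*$-adjacent to the outside. Each is plus with probability at least $e^{-7\beta}$, so by FKG, $\mu_n(F_{\sfh+1},\,\sigma_J=+)\ge e^{-84\beta n}\mu_n(F_{\sfh+1})$.

Let $\sigma'$ be obtained by shifting the spins of $\Lambda_n$ up by one, keeping the outside spins. It differs from the full translate of $\sigma$ only in that the outside cells of $L_0$ are minus. If $\sigma_J=+$, these cells have no minus $*$-neighbor in $\Lambda_n$, so $M(\sigma')\cap\Lambda_n\subset M(\sigma)+e_3$. Thus $\sigma'\in F_\sfh$ whenever $\sigma\in F_{\sfh+1}$ and $\sigma_J=+$. Finally, the law of $\sigma'$ on $\Lambda_n$ is an Ising measure whose boundary conditions differ from those of $\mu_n$ across $4n$ faces. Its density with respect to $\mu_n$ is therefore at most $e^{8\beta n}$.
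\end{proof}

\section{Bounding the number of faces below a given height}\label{sec:below}

This section proves~\eqref{eq:sub}, in the following stronger form.

\begin{theorem}\label{thm:below}
There exists $\beta_0$ such that for all $\beta>\beta_0$, all $n$ and all $0\le\sfh<h_n^*-1$,
\[
\muf\Big(\big|\cI\cap\big(\Box_n\times(-\infty,h_n^*-\sfh-1)\big)\big|\ge e^{-\beta}n^2\Big)\le e^{-\beta n}\,.
\]
\end{theorem}

Put $H=h_n^*-1\ge1$ and $j_0=\sfh+1-H\le0$. By~\eqref{eq:hstar} and~\eqref{eq:ratio} we have $e^{2\beta}/n\le p_H\le e^{-3\beta H}$, and in particular
\begin{equation}\label{eq:nlarge}
n\ge e^{2\beta+3\beta H}\,.
\end{equation}
Let $A_i=|M\cap L_i\cap\Lambda_n|$ and $\lambda=1000$. For $j_0\le j\le\sfh$, define the following event, which is determined by $M$:
\[
B_j=F_\sfh\cap\Big\{A_j\ge\tfrac1{14}\lambda^{j_0-j}e^{-\beta}n^2\,,\ \ A_{j+i}\le\lambda^{-i}A_j\text{ for all }i\ge1\Big\}\,.
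\]

\begin{lemma}\label{lem:plant}
For every $j_0\le j\le\sfh$, we have $\mu_n(B_j)\le e^{-110\beta n}\mu_n(F_{\sfh+1})$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:below} modulo Lemma~\ref{lem:plant}}
By Corollary~\ref{cor:M}, each face counted in the theorem is a face of a cell of $M\cap\bbH_{j_0}$. Outside cells account for at most $4nH$ of these faces, and $4nH\le\frac17e^{-\beta}n^2$ by~\eqref{eq:nlarge}. So, if there are at least $e^{-\beta}n^2$ of them, then $\sum_{i\ge j_0}A_i\ge\frac17e^{-\beta}n^2$.

On $F_\sfh$ we have $A_i=0$ for $i>\sfh$. Let $j\in[j_0,\sfh]$ maximize $\lambda^jA_j$. Then $A_i\le\lambda^{j-i}A_j$ for all $i\ge j_0$, whence $\sum_{i\ge j_0}A_i\le2\lambda^{j-j_0}A_j$, and $B_j$ holds. There are $H\le n$ values of $j$. By Lemmas~\ref{lem:plant} and~\ref{lem:lift}, the probability in the theorem is at most $ne^{-10\beta n}\le e^{-\beta n}$.\qed

\subsection{Proof of Lemma~\ref{lem:plant}}
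Let $r=\sfh+1-j\in[1,H]$, so that a spike of depth $r$ hanging from layer $j$ ends in the first layer below the floor. Since $j-j_0=H-r$, \eqref{eq:ratio} gives $p_r\ge\lambda^{j-j_0}p_H\ge\lambda^{j-j_0}e^{2\beta}/n$. Together with~\eqref{eq:nlarge}, this shows that on $B_j$,
\begin{equation}\label{eq:Aj}
A_jp_r\ge\tfrac1{14}e^\beta n\qquad\text{and}\qquad A_j\ge e^{2\beta H}n\,.
\end{equation}

Let $P\in\cP_r$. Each value that a horizontal coordinate takes on $P$ accounts for at least two of its at most $5r$ vertical faces, and these values form an interval. So $P\cup N(P)$ lies within horizontal distance $3H$ of $o$. Moreover $|P_i|\le(5i)^2/16\le2i^2$, and hence
\begin{equation}\label{eq:slices}
|N(P)\cap L_i|\le27\cdot2(i+1)^2\le216\,i^2\,.
\end{equation}
For $x\in L_j$, let $P^x$ and $N(P)^x$ be the images of $P$ and $N(P)$ under the translation taking $o$ to $x-e_3$.

Set $k=220n$. A \emph{family} is an unordered collection $\bP$ of $k$ pairs $(x,P)\in(L_j\cap\Lambda_n)\times\cP_r$ in which the cells $x$ are at distance more than $6H$ from each other and more than $3H$ from the outside. The sets $P^x\cup N(P)^x$ are then pairwise disjoint subsets of $\Lambda_n$. Let $w(\bP)=\prod_{(x,P)\in\bP}w(P)$, and let
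\[
G_\bP=B_j\cap\big\{x\in M\text{ and }N(P)^x\cap M=\emptyset\text{ for all }(x,P)\in\bP\big\}\,.
\]

\smallskip\noindent\emph{Step 1: there is room for many families.} Fix a configuration in $B_j$ and any $k$ shapes from $\cP_r$, and choose their positions $x\in M\cap L_j\cap\Lambda_n$ one at a time. The distance constraints exclude at most $12Hn+k(12H+1)^2$ positions, which is at most $A_j/4$ by~\eqref{eq:Aj}. Among the others, by~\eqref{eq:slices}, the number of $x$ for which $N(P)^x$ meets $M$ is at most
\[
\sum_{i\ge1}|N(P)\cap L_i|\,A_{j+i}\le A_j\sum_{i\ge1}216\,i^2\lambda^{-i}\le A_j/4\,.
\]
So at least $A_j/2$ positions are available each time. Summing over the shapes with~\eqref{eq:mass} and using~\eqref{eq:Aj}, we get that on $B_j$,
\begin{equation}\label{eq:room}
\sum_\bP w(\bP)\mathbf 1_{G_\bP}\ge\frac1{k!}\Big(\frac{A_jp_r}4\Big)^k\ge\Big(\frac{e^\beta n}{56k}\Big)^k\ge e^{110\beta n}\,.
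\end{equation}

\smallskip\noindent\emph{Step 2: the cost of attaching a family.} Fix $\bP$. The event $G_\bP$ is determined by $M$. Given $M$, the cells outside $M$ that are $*$-adjacent to it are plus, and the remaining cells of $\Lambda_n\setminus M$ follow an Ising measure with plus boundary conditions, which dominates $\mu^+$. By FKG, the event
\[
G_\bP^+=G_\bP\cap\{\sigma_{N(P)^x}=+\text{ for all }(x,P)\in\bP\}
\]
therefore has probability at least $\mu_n(G_\bP)\prod_{(x,P)\in\bP}\mu^+(\sigma_{N(P)}=+)$. Let $G'_\bP$ be its image under the map $\sigma\mapsto\sigma'$ that flips all the sets $P^x$. Flipping $P^x$ removes the disagreement at its top face and creates one at every other face of $\partial P^x$, so it raises the energy by exactly $\fm(P)$. Hence
\begin{equation}\label{eq:cost}
\mu_n(G'_\bP)\ge w(\bP)\,\mu_n(G_\bP)\,.
\end{equation}

\smallskip\noindent\emph{Step 3: the events $G'_\bP$ are disjoint subsets of $F_{\sfh+1}$.} Let $\sigma\in G_\bP^+$. The set $M(\sigma)$ avoids each $P^x$, since it could enter only through $N(P)^x$. So $M(\sigma)\subset M(\sigma')$. A cell outside $P^x$ that is $*$-adjacent to it is of one of two kinds. Either it is in $N(P)^x$, and is plus in $\sigma'$; or it is in $L_j$ and equal or $*$-adjacent to $x$, in which case, if minus, it is already in $M(\sigma)$. Therefore
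\[
M(\sigma')\subset M(\sigma)\cup\bigcup_{(x,P)\in\bP}P^x\,.
\]
The spikes end in $L_{\sfh+1}$, so $\sigma'\in F_{\sfh+1}$.

In $\sigma'$ the translate of $\cE(P)$ holds for every $(x,P)\in\bP$. By Lemma~\ref{lem:pillar}, translated to $\bbH_{j+1}$, each $P^x$ then contains a cell of $M(\sigma')\cap L_{\sfh+1}$. Conversely, each cell $z$ of $M(\sigma')\cap L_{\sfh+1}$ lies in some $P^x$, because $M(\sigma)$ avoids this layer. The minus $*$-cluster of $z$ in $\bbH_{j+1}$ stays inside $P^x$ and must reach $L_{j+1}$, so it meets $L_{j+1}$ exactly in the root $x-e_3$. Thus $\sigma'$ determines the roots. By the uniqueness in Lemma~\ref{lem:pillar} it determines the shapes as well, and so it determines $\bP$.

\smallskip
Combining Step~3 with~\eqref{eq:cost} and~\eqref{eq:room},
\[
\mu_n(F_{\sfh+1})\ge\sum_\bP\mu_n(G'_\bP)\ge\sum_\bP w(\bP)\,\mu_n(G_\bP)\ge e^{110\beta n}\mu_n(B_j)\,,
\]
as claimed.\qed

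\section{Bounding the number of sites away from height zero}\label{sec:flat}

It remains to prove~\eqref{eq:super}.

\begin{theorem}\label{thm:flat}
There exists $\beta_0$ such that for all $\beta>\beta_0$, all $n$ and all $\sfh\ge h_n^*$,
\[
\muf\Big(\big|\cI\cap(\Box_n\times\{0\})\big|\le(1-e^{-\beta})n^2\Big)\le\exp(-e^{-\beta}n)\,.
\]
\end{theorem}

\begin{proof}
If $M$ meets $\bbH_{\sfh+1}$, then $\cA_{h_n^*+1}(x)$ holds for some $x\in L_1\cap\Lambda_n$. By~\eqref{eq:uniform}, \eqref{eq:ratio} and~\eqref{eq:hstar}, each of these $n^2$ decreasing events has probability at most $Ce^{-4\beta}p_{h_n^*}\le Ce^{-2\beta}/n$. By FKG,
\begin{equation}\label{eq:floorprob}
\mu_n(F_\sfh)\ge\big(1-Ce^{-2\beta}/n\big)^{n^2}\ge\exp(-2Ce^{-2\beta}n)\,.
\end{equation}

Let $\cX$ be the number of enclosed cells of $L_1$. Let $\cX'$ be the number of cells of $L_0$ that are not joined to the outside by a path of adjacent minus cells within $L_0$. By symmetry $\cX$ and $\cX'$ have the same law under $\mu_n$, and by Corollary~\ref{cor:M},
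\[
\big|\cI\cap(\Box_n\times\{0\})\big|\ge n^2-\cX-\cX'\,.
\]
Put $t=4/n$. A droplet $R$ has at most $n$ cells in each row, and each row that it meets contributes at least $2$ to its perimeter, so $t|R|\le2\ell(R)$. Expand $e^{t\cX}=\prod_R\big(1+(e^{t|R|}-1)\big)$, where the product is over the droplets of $\sigma$, and apply~\eqref{eq:droplets} to each term. With sums over all possible droplets, and expectations under $\mu_n$, this gives
\[
\log\E\,e^{t\cX}\le\sum_Rq^{\ell(R)}\big(e^{t|R|}-1\big)\le t\sum_R|R|\,(e^2q)^{\ell(R)}\le tn^2\sum_{\ell\ge4}(Cq)^\ell\le Ce^{-4\beta}n\,.
\]
By Cauchy--Schwarz, $\E\,e^{t(\cX+\cX')/2}\le\E\,e^{t\cX}$, so by Markov's inequality
\[
\mu_n\big(\cX+\cX'\ge e^{-\beta}n^2\big)\le\exp\big(-2e^{-\beta}n+Ce^{-4\beta}n\big)\,.
\]
Dividing by~\eqref{eq:floorprob} completes the proof.
\end{proof}

Theorems~\ref{thm:below} and~\ref{thm:flat} together give Theorem~\ref{thm:main}.

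\end{document}
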